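\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the bound for the $a$-function]
{A short proof of the bound for Lusztig's $a$-function on Coxeter groups with complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xi proved that on a Coxeter group with complete graph, whose finite parabolic subgroups have bounded order, Lusztig's $a$-function does not exceed the largest length of an element of a finite parabolic subgroup. We deduce this from two short lemmas on descents and one induction.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Lusztig introduced the $a$-function in [L1] and bounded it for affine Weyl groups. The expected bound in general is the largest length $N$ of an element of a finite parabolic subgroup [X1, 1.13], [L2, 13.4]. Xi [X2, Theorem 2.1] established it for Coxeter groups with complete graphs, and Shi and Yang [SY] extended his theorem to unequal parameters. The rank 3 case is due to Zhou [Z] and Gao [G]. Chen and Hu [CH] showed that the $a$-function is bounded in every finite rank. Their bound, the largest number of pairwise intersecting walls, can exceed $N$ even for complete graphs.

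Here we give a short proof of Xi's theorem (Theorem 2.1), in arbitrary rank and with infinite labels allowed. We first show that a product which is not reduced already fails to be reduced inside one finite parabolic subgroup (Lemma 2.3). We then multiply inside that subgroup and repeat. The right induction hypothesis is a degree bound lowered by the length of a parabolic suffix of the left factor (Proposition 2.4). These two steps replace the analysis of reduced expressions in [X2, 2.3--2.6, 2.8]. Lemma 2.2 and the method of expanding in a rank 2 subgroup come from [X2], and we prove everything that we take from there. The same induction determines, for each $z$, the largest degree of the structure constants $f_{x,y,z}$ (Corollary 3.1). A short supplement gives the theorem of Shi and Yang (4.1).

\section{Preliminaries}

\noindent{\bf 1.1.} Let $(W,S)$ be a Coxeter system, with $S$ possibly infinite. Write $l$ for the length, $e$ for the identity, $m_{st}$ for the order of $st$, and $L(w)$, $R(w)$ for the left and right descent sets of $w$. A pair $(x,y)$ is \emph{reduced} if $l(xy)=l(x)+l(y)$. A subset $I\subset S$, possibly empty, is \emph{spherical} if the subgroup $W_I$ which it generates is finite. In that case $w_I$ denotes the longest element of $W_I$.

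We use two textbook facts and their left-right mirror images [BB, \S\S2.3, 2.4].

\medskip

\noindent(a) For $I\subset S$, each $w\in W$ factors uniquely as $w=w'\rho_I(w)$ with $\rho_I(w)\in W_I$ and $R(w')\cap I=\emptyset$. The pair $(w',u)$ is reduced for all $u\in W_I$. In particular
$$R(\rho_I(w))=R(w)\cap I,\qquad \rho_I(wu)=\rho_I(w)u\quad(u\in W_I).$$

\noindent(b) If $I\subset R(w)$, then $I$ is spherical and $\rho_I(w)=w_I$.

\medskip

The corresponding left factor of $w$ is denoted by $\lambda_I(w)=\rho_I(w^{-1})^{-1}$.

\medskip

\noindent{\bf 1.2.} Let $H$ be the Hecke algebra of $(W,S)$ over $\mathbb Z[q^{1/2},q^{-1/2}]$ and put $\xi=q^{1/2}-q^{-1/2}$. We use the normalized standard basis $T_w$, written $\tilde T_w$ in [X2]. Thus $T_xT_y=T_{xy}$ when $(x,y)$ is reduced, and $T_s^2=\xi T_s+1$ for $s\in S$. Write
$$T_xT_y=\sum_z f_{x,y,z}T_z.$$
Each $f_{x,y,z}$ is a polynomial in $\xi$ with non-negative coefficients. Degrees are taken in $q^{1/2}$, with $\deg 0=-\infty$. The following is well known.

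\medskip

\noindent(a) We have $f_{x,y,z}=f_{x^{-1},z,y}$ and $\deg f_{x,y,z}\le l(z)$.

\begin{proof}
Give $H$ the bilinear form for which the $T_w$ are orthonormal. For $sw>w$, left multiplication by $T_s$ acts on the span of $T_w,T_{sw}$ by the symmetric matrix $\left(\begin{smallmatrix}0&1\\1&\xi\end{smallmatrix}\right)$. Hence $\langle T_xT_y,T_z\rangle=\langle T_y,T_{x^{-1}}T_z\rangle$, which is the equality. Now $T_{x^{-1}}T_z$ arises from $T_{x^{-1}}$ by $l(z)$ right multiplications by generators, and each raises degrees by at most one.
\end{proof}

\noindent{\bf 1.3.} The Kazhdan--Lusztig basis [KL] satisfies
$$C_w\in T_w+\sum_{y<w}q^{-1/2}\mathbb Z[q^{-1/2}]\,T_y.$$
Write $C_xC_y=\sum_z h_{x,y,z}C_z$. Lusztig's function is $a(z)=\sup_{x,y}\deg h_{x,y,z}$. We recall the standard passage from $f$ to $h$.

\medskip

\noindent(a) If $\deg f_{x,y,z}\le N$ for all $x,y,z$, then $\deg h_{x,y,z}\le N$ for all $x,y,z$, and $q^{N/2}$ has the same coefficient in $f_{x,y,z}$ and $h_{x,y,z}$.

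\begin{proof}
The $T_w$ and the $C_w$ are bases of the same $\mathbb Z[q^{-1/2}]$-module $M$, and they agree modulo $q^{-1/2}M$. By hypothesis $MM\subset q^{N/2}M$. So $C_xC_y$ lies in $q^{N/2}M$ and agrees with $T_xT_y$ modulo $q^{(N-1)/2}M$.
\end{proof}

\section{Coxeter groups with complete graphs}

From now on the Coxeter graph is complete, that is, $3\le m_{st}\le\infty$ for all $s\ne t$ in $S$.

\medskip

\noindent{\bf Theorem 2.1} (Xi){\bf .} {\it Suppose that the finite parabolic subgroups of $W$ have bounded order, and let $N$ be the maximum of $l(w_I)$ over the spherical subsets $I$ of $S$. Then $a(z)\le N$ for all $z\in W$.}

\medskip

The hypothesis on orders serves only to make $N$ finite, and is not used before 2.5.

\medskip

\noindent{\bf Lemma 2.2.} {\it If $l(\rho_I(w))\ge2$, then $R(w)\subset I$. If $l(\lambda_I(w))\ge2$, then $L(w)\subset I$.}

\begin{proof}
By symmetry it suffices to show that $R(w)\subset\{s,t\}$ whenever $w$ has a reduced expression ending in $st$. Take a shortest counterexample $w$, and let $r\in R(w)\setminus\{s,t\}$. Since $r,t\in R(w)$ and $m_{rt}\ge3$, by 1.1(b) some reduced expression of $w$ ends in $trt$. Then $wt$ has a reduced expression ending in $tr$, while $s\in R(wt)$. So $wt$ is a shorter counterexample.
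\end{proof}

\noindent{\bf Lemma 2.3.} {\it Suppose that $(x,y)$ is not reduced, and let $t\in R(x)$. Then $t$ belongs to a spherical set $J$ with $|J|\le2$ such that $(\rho_J(x),\lambda_J(y))$ is not reduced.}

\begin{proof}
We argue by induction on $l(x)$. If $t\in L(y)$, take $J=\{t\}$. Otherwise $(xt,ty)$ has the same product and the same total length as $(x,y)$. So it is not reduced, and in particular $xt\ne e$. By induction there is a spherical set $J$ with $|J|\le 2$ such that
\begin{equation}\label{shift}
(\rho_J(xt),\lambda_J(ty))\quad\text{is not reduced.}
\end{equation}

We can arrange that $t\in J$. Indeed, suppose $t\notin J$. Since $t\in L(ty)$, Lemma 2.2 gives $l(\lambda_J(ty))\le1$. By \eqref{shift}, $\lambda_J(ty)$ is then a simple reflection $r\in R(xt)\cap L(ty)$. So \eqref{shift} also holds for the set $\{r,t\}$, which is spherical because it lies in $L(ty)$.

For $t\in J$, the pair in \eqref{shift} is $(\rho_J(x)t,\,t\lambda_J(y))$. It has the same product and the same total length as $(\rho_J(x),\lambda_J(y))$, so the latter is not reduced.
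\end{proof}

For $z\in W$, let $n(z)$ be the largest length of an element $w$ of a finite subgroup $W_I$ such that $z=z_1wz_2$ and $l(z)=l(z_1)+l(w)+l(z_2)$ for some $z_1,z_2\in W$.

\medskip

\noindent{\bf Proposition 2.4.} {\it Let $x,y,z\in W$, and let $I$ be a spherical set disjoint from $L(y)$. Then}
$$\deg f_{x,y,z}\le n(z)-l(\rho_I(x)).$$

\begin{proof}
We argue by induction on $l(y)$, for all $x$ and $I$ at once. Put $k=l(\rho_I(x))$. If $(x,y)$ is reduced, in particular if $y=e$, then $T_xT_y=T_{xy}$ and $n(xy)\ge k$, so the claim holds.

Otherwise choose $t\in R(x)$, taking $t\in I$ if $k\ge1$, and let $J$ be given by Lemma 2.3. Write
$$x=x_1u,\quad y=vy_1,\qquad\text{where } u=\rho_J(x),\ v=\lambda_J(y).$$
The pair $(u,v)$ is not reduced, so $v\neq e$ and $l(y_1)<l(y)$. Expanding $T_uT_v$ in $T_{x_1}T_uT_vT_{y_1}$ gives
$$f_{x,y,z}=\sum_{w\in W_J}f_{u,v,w}\,f_{x_1w,y_1,z}.$$
As $J\cap L(y_1)=\emptyset$ and $\rho_J(x_1w)=w$, induction gives $\deg f_{x_1w,y_1,z}\le n(z)-l(w)$. It therefore suffices to prove
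\begin{equation}\label{local}
\deg f_{u,v,w}\le l(w)-k\qquad(w\in W_J).
\end{equation}
For $k=0$ this is 1.2(a). For $k\ge1$ we have $t\in R(u)$, and $t\notin L(v)$ because $t\in I$.

\smallskip

\emph{Case $k=1$.} From $T_uT_{tv}=T_uT_tT_v=(\xi T_u+T_{ut})T_v$ we get
$$\xi f_{u,v,w}=f_{u,tv,w}-f_{ut,v,w}.$$
The right side has degree at most $l(w)$ by 1.2(a), and \eqref{local} follows.

\smallskip

\emph{Case $k\ge2$.} Take $r\in L(v)\subset L(y)$. Then $r\notin I$, so $J=\{r,t\}$. Since $(t,v)$ is reduced and $(u,v)$ is not, we have $u\neq t$. Hence $\rho_J(xt)=ut$ is not $e$. Its last letter is not $t$, so $r\in R(xt)$.

Now apply Lemma 2.2 twice to $xt$. First, $r\in R(xt)\setminus I$, so $\rho_I(xt)$, which has length $k-1$, is a simple reflection $s$. Thus $k=2$ and $s\in I\setminus\{t\}$. Second, $s\in R(xt)\setminus J$, so $l(ut)=1$ and $u=rt$.

It follows that $(r,tv)$ is not reduced. So both $r$ and $t$ lie in $L(tv)$, which means $tv=w_J$. Therefore
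$$T_uT_v=T_rT_{w_J}=\xi T_{w_J}+T_{rw_J}.$$
As $l(w_J)\ge3$, both terms satisfy \eqref{local} with $k=2$.
\end{proof}

\noindent{\bf 2.5.} \emph{Proof of Theorem 2.1.} Proposition 2.4 with $I=\emptyset$ gives $\deg f_{x,y,z}\le n(z)\le N$ for all $x,y,z$. Hence $a(z)\le N$ by 1.3(a). \qed

\section{Some consequences}

The estimate used in 2.5 is exact for every $z$, whether or not the finite parabolic subgroups have bounded order.

\medskip

\noindent{\bf Corollary 3.1.} {\it For every $z\in W$ we have $\max_{x,y}\deg f_{x,y,z}=n(z)$.}

\begin{proof}
Proposition 2.4 gives the upper bound. Write $z=z_1wz_2$ as in the definition of $n(z)$, with $w\in W_J$, $J$ spherical and $l(w)=n(z)$. By maximality, $J$ is disjoint from $R(z_1)$ and $L(z_2)$. Hence
$$T_{z_1w_J}T_{w_Jz_2}=T_{z_1}T_{w_J}T_{w_J}T_{z_2}.$$
All coefficients are non-negative in $\xi$, so the coefficient of $T_z$ here has degree at least that of $f_{w_J,w_J,w}=f_{w_J,w,w_J}$. The latter has degree at least $l(w)$, because $T_{w_J}T_s=\xi T_{w_J}+T_{w_Js}$ for each $s\in J$.
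\end{proof}

Together with 1.3(a), this recovers [X2, Corollary 2.10] and shows that the bound $N$ is attained.

\medskip

\noindent{\bf Corollary 3.2.} {\it Under the hypotheses of Theorem 2.1, $a(z)=N$ if and only if $z=z_1w_Jz_2$, with lengths adding, for some spherical $J$ with $l(w_J)=N$.} \qed

\section{Some comments}

\noindent{\bf 4.1. Unequal parameters.} Let $\varphi:W\to\mathbb Z$ be additive on reduced pairs and positive on $S$. Replace the quadratic relation by $T_s^2=\xi_sT_s+1$, where $\xi_s=q^{\varphi(s)/2}-q^{-\varphi(s)/2}$, and use the Kazhdan--Lusztig basis of [L2, 5.2]. Suppose that $N_\varphi=\sup\{\varphi(w_I)\mid I\text{ spherical}\}$ is finite. The theorem of [SY] says that $a\le N_\varphi$. Since 1.3(a) is unchanged, it follows from
$$\deg f_{x,y,z}\le N_\varphi-\varphi(\rho_I(x))\qquad(I\text{ spherical},\ I\cap L(y)=\emptyset).$$

We prove this by the induction of 2.4. The proof of 1.2(a) gives $\deg f_{x,y,z}\le\varphi(z)$. So the reduced case and the cases $k=0,1$ go through with $\varphi$ in place of $l$ in the degree bounds. For $k\ge2$, the argument in 2.4 showed the following fact about $W$.

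\medskip

\noindent$(*)$ If $I$ is spherical and disjoint from $L(y)$, the pair $(x,y)$ is not reduced, and $l(\rho_I(x))\ge2$, then $\rho_I(x)=st$ with $s,t\in I$, and $r,s\in R(xt)$ for some $r\notin I$.

\medskip

\noindent With the notation used there, $x=x_1rt$ and
$$T_xT_y=\xi_rT_{x_1w_J}T_{y_1}+T_{x_1rw_J}T_{y_1}.$$
We must bound the degrees of the coefficients by $N_\varphi-\varphi(st)$.

Any two of $r,s,t$ generate a finite group. The longest element for the two of largest weight has length at least 3, so $\varphi(r)+\varphi(st)\le N_\varphi$. By $(*)$ the pair $(x_1w_J,y_1)$ is reduced, which settles the first term. The second term is also settled if $(x_1rw_J,y_1)$ is reduced.

If that pair is not reduced, $(*)$ gives $rw_J=tr$ and $p,t\in R(x_1t)$ for some $p\in S\setminus J$. By 1.1(b), $x_1t$ has a reduced expression ending in $tpt$, so $p\in R(x_1)$ and $t\in R(x_1p)$. Put $K=\{r,s\}$. Since $K\subset R(x_1r)$, the element $\rho_K(x_1)=w_Kr$ has length $m_{rs}-1\ge2$. Lemma 2.2 applied to $x_1$ gives $p=s$. Applied to $x_1s$, it gives $m_{rs}-2\le1$. Thus $m_{rs}=3$ and $\varphi(r)=\varphi(s)$. By induction, the degrees in the second term are at most $N_\varphi-\varphi(tr)=N_\varphi-\varphi(st)$. \qed

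\medskip

\noindent{\bf 4.2. Sources of the ideas.} Lemma 2.2 and its proof are a rewording of [X2, Lemma 2.2]. The expansion in $W_J$ and the use of the quadratic relation for $k=1$ are adapted from [X2, 2.9]. The product computed for $k=2$ also occurs in the proof of [X2, Lemma 2.8].

Lemma 2.3 is a counterpart, in terms of words, of a known property of complete graphs: the small roots of Brink and Howlett [BH] have spherical support. See [HNW], where this is derived from a result of Brink.

Inequalities of the same shape as Proposition 2.4 occur, in quotients of $H$, in Xie's proof of Lusztig's conjectures P1--P15 for these groups [Xie, \S1.2]. That proof takes the boundedness theorem as its starting point, whereas here the inequality is used to prove it.

\begin{thebibliography}{HNW}

\bibitem[BB]{BB} Bj\"orner, A., Brenti, F.: Combinatorics of Coxeter groups, Graduate Texts in Mathematics \textbf{231}, Springer, 2005.

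\bibitem[BH]{BH} Brink, B., Howlett, R.: {\sl A finiteness property and an automatic structure for Coxeter groups,} Math. Ann. \textbf{296} (1993), 179--190.

\bibitem[CH]{CH} Chen, X., Hu, H.: {\sl Boundedness of Lusztig's $a$-function for Coxeter groups of finite rank,} arXiv:2503.06432.

\bibitem[G]{G} Gao, J.: {\sl The boundness and lowest two-sided cell of weighted Coxeter groups of rank 3,} J. Lie Theory \textbf{32} (2022), 499--518.

\bibitem[HNW]{HNW} Hohlweg, C., Nadeau, P., Williams, N.: {\sl Automata, reduced words, and Garside shadows in Coxeter groups,} arXiv:1510.01607.

\bibitem[KL]{KL} Kazhdan, D., Lusztig, G.: {\sl Representations of Coxeter groups and Hecke algebras,} Invent. Math. \textbf{53} (1979), 165--184.

\bibitem[L1]{L1} Lusztig, G.: {\sl Cells in affine Weyl groups,} Adv. Stud. Pure Math. \textbf{6} (1985), 255--287.

\bibitem[L2]{L2} Lusztig, G.: Hecke algebras with unequal parameters, CRM Monograph Series \textbf{18}, Amer. Math. Soc., 2003.

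\bibitem[SY]{SY} Shi, J.-Y., Yang, G.: {\sl The boundedness of the weighted Coxeter group with complete graph,} Proc. Amer. Math. Soc. \textbf{144} (2016), 4573--4581.

\bibitem[X1]{X1} Xi, N.: Representations of affine Hecke algebras, Lecture Notes in Mathematics \textbf{1587}, Springer, 1994.

\bibitem[X2]{X2} Xi, N.: {\sl Lusztig's $a$-function for Coxeter groups with complete graphs,} Bull. Inst. Math. Acad. Sinica (N.S.) \textbf{7} (2012), 71--90. Numbering follows arXiv:1106.2424.

\bibitem[Xie]{Xie} Xie, X.: {\sl Conjectures P1--P15 for Coxeter groups with complete graph,} arXiv:1903.00078.

\bibitem[Z]{Z} Zhou, P.: {\sl Lusztig's $a$-function for Coxeter groups of rank 3,} arXiv:1107.1995.

\end{thebibliography}

\end{document}
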